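\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{mthm}{Theorem}
\newtheorem{mcor}{Corollary}
\newtheorem{mlem}{Lemma}
\newtheorem{mrem}{Remark}
\newtheorem{lem}{Lemma}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\E}{\mathcal{E}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\step}[1]{\medskip\emph{Step #1.}}
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}

\title{One-dimensional symmetry for fractional equations with general nonlinearities or with a single uniform limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study entire solutions of $(-\Delta)^su=f(u)$ with $|u|\le1$, in every dimension and for every $0<s<1$. We first prove the fractional Gibbons conjecture for an arbitrary continuous $f$: a solution that tends to $\pm1$ uniformly as $x_n\to\pm\infty$ is an increasing function of $x_n$ alone. No sign or monotonicity condition on $f$ is needed. We then show that, for De Giorgi type nonlinearities, one of the two limits suffices. This gives a half-space theorem for the fractional Allen--Cahn equation. The main tools are an integral inequality for one-dimensional envelopes of a solution and a weak Harnack principle for its level sets.
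\end{abstract}

\section{Introduction}

The fractional Laplacian appears in models of phase transitions with long-range interactions, of crystal dislocations and of boundary reactions. For $0<s<1$ it is given by
$$(-\Delta)^su(x)=PV\int_{\R^n}\big(u(x)-u(y)\big)K(x-y)\,dy,\qquad K(z)=C_{n,s}|z|^{-n-2s}.$$
We consider the equation
\begin{equation}\label{eq}
(-\Delta)^su=f(u),\qquad |u|\le1\qquad\mbox{in }\R^n,
\end{equation}
where $f$ is always continuous on $[-1,1]$. A \emph{solution} is a continuous function satisfying (\ref{eq}) in the sense of distributions. This includes the pointwise solutions of class $C^{1,1}_{loc}$. A \emph{layer} is an increasing bijection $g:\R\to(-1,1)$ such that $g(x_n)$ is a solution.

Write $x=(x',x_n)$. The Gibbons conjecture, a variant of the conjecture of De Giorgi, asks whether a solution must be a layer when
\begin{eqnarray}
u(x',x_n)\to1&&\mbox{as }x_n\to+\infty,\mbox{ uniformly in }x',\label{top}\\
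u(x',x_n)\to-1&&\mbox{as }x_n\to-\infty,\mbox{ uniformly in }x'.\label{bot}
\end{eqnarray}
We recall the results closest to ours.
\medskip

For the Laplacian, the conjecture was proved in \cite{BBG,BHM,F}. In \cite{BHM}, Berestycki, Hamel and Monneau treated Lipschitz functions $f$ with $f(\pm1)=0$ such that, for some $\delta>0$,
\begin{equation}\label{mono}
f\mbox{ is nonincreasing on }[-1,-1+\delta]\mbox{ and on }[1-\delta,1].
\end{equation}

Fractional versions were obtained in \cite{CSi,DSoV,FV}. In \cite[Theorem 4]{WC}, Wu and Chen developed a direct sliding method and proved the conjecture for every continuous $f$ satisfying (\ref{mono}). Their method has since been carried over to other operators; see \cite{CM,DWWW} and the survey \cite{CGL}. As far as we know, a condition like (\ref{mono}) is present in all of this work. It supplies the maximum principle where $u$ is close to $\pm1$.

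In \cite{HLSWW}, Hamel, Liu, Sicbaldi, Wang and Wei considered bounded nonconstant solutions of $-\Delta u=u-u^3$ whose zero set lies in a half-space, and showed that they are one-dimensional if $n\le3$. Lee \cite{L} recently extended this to all dimensions, using Modica's inequality and the theory of varifolds.

In \cite{CT}, Cozzi and Thompson proved a half-space theorem for nonlocal minimal surfaces. For the fractional Allen--Cahn equation itself, the rigidity theorems of \cite{DSeV,Sa2} require minimality or two-sided asymptotic flatness.
\medskip

In this paper we show that the theorem of Wu and Chen holds without (\ref{mono}). We also show that, for the nonlinearities of \cite{BHM}, it holds without (\ref{bot}).

Adding a dummy variable if necessary, we assume that $m:=n-1\ge1$. Balls in $\R^n$ and $\R^m$ are denoted by $B_r$ and $B'_r$. Given $A,R\ge1$ and $y\in\R^m$, we call a set $F\subset\R^m$ \emph{$A$-thick at $(y,R)$} if $F\cap B'_{AR}(y)$ carries a probability measure $\sigma$ with
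$$\sigma(B'_\ell(x'))\le A(\ell/R)^{m-1}\qquad\mbox{for all }x'\in\R^m,\ \ell\ge1.$$
The following principle takes the place of the maximum principle in unbounded domains.

\begin{mthm}[Weak Harnack principle]\label{T1}
Let $g$ be a layer, let $u\ge g(x_n)$ be a solution, and put $w(x')=u(x',0)-g(0)$.

(i) There is $A_0$ with the following property. For every $\beta>0$ there is $\beta_0>0$ such that, if $w(y)\le\beta_0$, then $\{w\le\beta\}$ is $A_0$-thick at $(y,R)$ for all $R\ge A_0$.

(ii) For all $A\ge1$ and $\tau>0$ there is $\beta>0$ such that $\{w\le\beta\}$ and $\{w\ge\tau\}$ are never both $A$-thick at the same $(y,R)$.
\end{mthm}

Its first application is the Gibbons conjecture for a general nonlinearity.

\begin{mthm}\label{T2}
Let $f$ be any continuous function on $[-1,1]$, and let $u$ be a solution satisfying (\ref{top}) and (\ref{bot}). Then $u$ depends only on $x_n$ and is strictly increasing. Moreover, such a solution is unique up to translation.
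\end{mthm}

The second application needs no limit as $x_n\to-\infty$.

\begin{mthm}\label{T3}
Let $f$ be Lipschitz continuous, with (\ref{mono}) and $f(-1)=0$. Let $u$ be a solution satisfying (\ref{top}) and $\inf u=-1$. Then $u(x)=g(x_n)$ for a layer $g$.

If $u$ is nondecreasing in $x_n$, then Lipschitz continuity of $f$ can be replaced by continuity.
\end{mthm}

\begin{mcor}[Half-space theorem]\label{C1}
Let $f(u)=u-u^3$, and let $u$ be a nonconstant solution such that $\inf_{\{x_n>0\}}|u|>0$. Then $u(x)=\pm g(x_n)$ for a layer $g$.
\end{mcor}

\begin{mrem}
The conditions $f(-1)=0$ and $\inf u=-1$ hold whenever $u\to-1$ pointwise as $x_n\to-\infty$. Thus the fractional De Giorgi conjecture with limits $\pm1$ is true in every dimension as soon as one limit is uniform. If neither is uniform, $u$ can depend on $x'$, as the tilted layers $g(\nu\cdot x)$ show.
\end{mrem}

\begin{mrem}
We have not been able to remove (\ref{mono}) and (\ref{bot}) at the same time. We also do not know whether Corollary \ref{C1} holds under the weaker assumption that $u\ne0$ in a half-space, as it does for the Laplacian \cite{L}.
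\end{mrem}

Our proofs do not compare $u$ with its translates. We take the supremum $M(t)$ of $u$ over the sublevel sets $\{\rho\le t\}$ of a test function, and integrate the resulting one-dimensional inequality against $dM$. The operator then drops out by antisymmetry, and $f$ enters essentially only through its integral.

To state this precisely, fix $R\ge1$, $0<\theta\le1$, $C_0\ge1$ and $t_0\in\{-R/2,-\infty\}$. Sums over $r$ always run over integer powers of $2$. Put
$$\Lambda(R)=\sum_{1\le r\le R}r^{1-2s},\qquad \E=\frac{\theta\Lambda(R)}{R},\qquad J(z)=(1+|z|)^{-n-2s}.$$
Let $\rho:\R^n\to\R$ be $2$-Lipschitz, unbounded above, and $C^2$ in $\{\rho>t_0\}$. The \emph{envelope} of a solution $u$ along $\rho$ is
\begin{equation}\label{env}
M(t)=\sup\{u(x):\rho(x)\le\max(t,t_0)\},
\end{equation}
so that $u\le M\circ\rho$. We call $\rho$ \emph{admissible} if, whenever $\rho(x)>t_0$, we have $|\nabla\rho(x)|\ge\frac12$ and
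\begin{gather}
|\rho(x+z)-\rho(x)-\nabla\rho(x)\cdot z|\le C_0\theta\min\{|z|^2/R,\,|z|\}\quad\mbox{for all }z,\label{A1}\\
\big(|\nabla\rho(x)|^{-2s}-1\big)f\big(M(\rho(x))\big)\le C_0\E.\label{A2}
\end{gather}

\begin{mlem}[Envelope inequality]\label{L1}
Let $\rho$ be admissible and put $I=\int_{M(-\infty)}^{M(+\infty)}f$. Then $I\ge-C\E$.

Suppose also that $M(T)>M(0)$, and that for each $t\in[0,T]$ the supremum in (\ref{env}) is attained in a set $D$. Then there is $x\in D$ with $0\le\rho(x)\le T$ and
$$\big(M(T)-M(0)\big)\int_{\R^n}(M\circ\rho-u)(x+z)J(z)\,dz\le C(I^++\E).$$
Here $C$ depends only on $n,s,f$ and $C_0$.
\end{mlem}

Several ideas below have earlier sources. Profiles composed with distance functions are classical in phase transitions \cite{ESS}. We count contact points in the spirit of Savin \cite{Sa1}, and select a good scale as Caffarelli and Silvestre do in \cite{CS}. The proof of Theorem \ref{T1}(ii) is a version of Moser's logarithmic estimate; see \cite{DKP} for nonlocal equations. The use of the inverse function of a layer goes back at least to \cite{AB}. Lemma \ref{low} extends a comparison theorem of \cite{HLSWW} and the necessary conditions for layers in \cite{CSi}. Step 2 of Section 5 follows the moving plane scheme of \cite{L}, in the direct form of \cite{CLL}.

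\section{One-dimensional envelopes and layers}

Constants $C,c>0$ may depend on $n,s,f,C_0$, and on the layer $g$ once it is fixed. They never depend on $R$ or $\theta$. We put
$$W(b)=\int_b^1f,\qquad \check u(x)=-u(x',-x_n).$$
The function $\check u$ solves (\ref{eq}) with the nonlinearity $-f(-\,\cdot)$. We will use the elementary bounds
\begin{equation}\label{Lam}
\Lambda(R)\ge\max\{1,cR^{1-2s}\},\qquad\Lambda(R)\le C(R/\ell)^{1-s}\Lambda(\ell)\quad(1\le\ell\le R).
\end{equation}

\subsection{A bounded approximation of the operator}

By \cite[Proposition 2.9]{Si}, if $u$ and $(-\Delta)^su$ are bounded in $\R^n$, then their sup norms control the $C^{0,s}$ norm of $u$. Hence all solutions satisfy $|u(x)-u(y)|\le C|x-y|^s$, and the set of solutions is compact under locally uniform convergence.

Let $p_\ep$ be the probability density with Fourier transform $e^{-\ep|\xi|^{2s}}$. It is comparable to $\ep(\ep^{1/(2s)}+|z|)^{-n-2s}$, see \cite{BG}. For $0<\ep\le1$ set
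$$K_\ep=p_\ep/\ep,\qquad L_\ep v(x)=\int\big(v(x)-v(x+z)\big)K_\ep(z)\,dz.$$
Then
\begin{equation}\label{ker}
cJ(z)\le K_\ep(z)\le\min\{C|z|^{-n-2s},\,C_\ep J(z)\}.
\end{equation}
For $\varphi\in C_c^\infty$ we have $\varphi-p_\ep*\varphi=\int_0^\ep p_t*(-\Delta)^s\varphi\,dt$. Convolving with a solution $u$ gives $L_\ep u=\ep^{-1}\int_0^\ep p_t*f(u)\,dt$. The functions $f(u)$ share a modulus of continuity. So there is a nondecreasing $\omega$ with $\omega(0+)=0$ such that every solution satisfies
\begin{equation}\label{app}
|L_\ep u-f(u)|\le\omega(\ep)\quad\mbox{in }\R^n.
\end{equation}
As $K_\ep$ is positive and integrable, it follows that
\begin{equation}\label{inf}
L_\ep v\ge f(v)-\omega(\ep)\quad\mbox{if $v$ is the infimum of a family of solutions.}
\end{equation}

\begin{lem}\label{sc}
Let $u\ge v$ be solutions. If they agree at one point, then $u\equiv v$. Moreover, for all $N,\eta>0$ there is $\beta>0$, independent of $u,v,x$, such that $(u-v)(x)\le\beta$ implies $u-v\le\eta$ in $B_N(x)$.
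\end{lem}

\textbf{Proof.} If $u(x)=v(x)$, then (\ref{ker}) and (\ref{app}) give $c\int(u-v)(x+z)J(z)\,dz\le2\omega(\ep)\to0$. The second claim follows from the first by compactness. \qed

We also write $L_\ep$ for the operator in one variable, and $K^1_\ep$ for its kernel. The image of $p_\ep\,dz$ under $z\mapsto e\cdot z$ is the one-dimensional density at time $\ep|e|^{2s}$. Hence, for $e\ne0$ and bounded $M:\R\to\R$,
\begin{equation}\label{red}
L_\ep M(t)=|e|^{-2s}\int_{\R^n}\big(M(t)-M(t+e\cdot z)\big)K_{\ep|e|^{-2s}}(z)\,dz.
\end{equation}
If $M$ is also continuous and nondecreasing, Fubini's theorem gives
\begin{equation}\label{odd}
L_\ep M(t)=\int\kappa_\ep(t-\tau)\,dM(\tau),\qquad\kappa_\ep(t)=\operatorname{sgn}(t)\int_{|t|}^\infty K^1_\ep.
\end{equation}
Since $\kappa_\ep$ is bounded and odd,
\begin{equation}\label{zero}
\int L_\ep M\,dM=0.
\end{equation}

\subsection{The lower envelope}

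\begin{lem}\label{low}
Let $u\not\equiv1$ be a solution satisfying (\ref{top}). Put $b=\inf u$ and $g(t)=\inf_{\{x_n\ge t\}}u$. Then $W(b)\le0$. If $W(b)=0$, then $g(x_n)$ is a solution, $g$ is strictly increasing, and $\inf_{x'}u(x',0)=g(0)$.
\end{lem}

\textbf{Proof.} The function $g$ is continuous and nondecreasing, with limits $b$ and $1$. Define the continuous function
$$d(t)=\min\Big\{\int|v(z)-g(t+z_n)|J(z)\,dz:\ v\mbox{ is a solution}\Big\}.$$
Given $t$, choose $y^j$ with $y^j_n\ge t$ and $u(y^j)\to g(t)$. A subsequence of $u(y^j+\cdot)$ converges to a solution $v$ with $v(z)\ge g(t+z_n)$ and $v(0)=g(t)$. Therefore
$$L_\ep g(t)=L_\ep v(0)+\int\big(v(z)-g(t+z_n)\big)K_\ep(z)\,dz\ge f(g(t))-\omega(\ep)+c\,d(t).$$
Integrate against $dg$, use (\ref{zero}), and let $\ep\to0$. We obtain $W(b)+c\int d\,dg\le0$.

If $W(b)=0$, then $d$ vanishes somewhere, so $g(x_n)$ is a solution. Lemma \ref{sc}, applied to its translates, shows that $g$ is strictly increasing. For $t=0$ this forces $y^j_n\to0$, which gives the last claim. \qed

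\begin{lem}\label{lay}
If a layer exists, then $W(-1)=0$, $W>0$ in $(-1,1)$, and the layer is unique up to translation.
\end{lem}

\textbf{Proof.} Let $g$ be a layer. By (\ref{app}) and (\ref{zero}), $W(-1)=0$. By (\ref{odd}) and (\ref{ker}),
$$W(g(a))=\lim_{\ep\to0}\int_a^\infty L_\ep g\,dg=\lim_{\ep\to0}\iint_{\tau<a<t}\kappa_\ep(t-\tau)\,dg(\tau)\,dg(t)>0.$$

Let $h$ be another layer, and write $h^{-1}(g(t))=t+\zeta(t)$. Then (\ref{app}) and (\ref{odd}) give
$$\Big|\int\big[\kappa_\ep(t-\tau)-\kappa_\ep(t-\tau+\zeta(t)-\zeta(\tau))\big]dg(\tau)\Big|\le2\omega(\ep).$$
Multiply the integral by $\arctan\zeta(t)$, integrate against $dg(t)$ and symmetrize. For $t>\tau$ both arguments of $\kappa_\ep$ are positive, and $-\kappa_\ep'(\xi)\ge c(1+\xi)^{-1-2s}$ for $\xi>0$. Thus the symmetrized integrand is bounded below by a nonnegative function independent of $\ep$, which is positive wherever $\zeta(t)\ne\zeta(\tau)$. Letting $\ep\to0$ shows that $\zeta$ is constant. \qed

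\section{The envelope inequality and the spreading of contact points}

\subsection{The proof of Lemma \ref{L1}}

Following the flow of $-\nabla\rho/|\nabla\rho|$, a point with $\rho=t'>t\ge t_0$ reaches $\{\rho=t\}$ within distance $2(t'-t)$. Hence $|M(t')-M(t)|\le C|t'-t|^s$.

\step1 We estimate the error caused by the curvature of the level sets of $\rho$. Let $t=\rho(x)>t_0$ and $e=\nabla\rho(x)$. We claim that
\begin{equation}\label{curv}
\int\big|M(\rho(x+z))-M(t+e\cdot z)\big|\,|z|^{-n-2s}dz\le C\E.
\end{equation}
Put $h_r=4C_0\theta\min\{r^2/R,r\}$. By (\ref{A1}), for $r\le|z|<2r$ the difference in (\ref{curv}) is at most $M(t+e\cdot z+h_r)-M(t+e\cdot z-h_r)$. The integral of this over $B_{2r}$ is at most
$$Cr^mh_r\big(M(t+Cr)-M(t-Cr)\big)\le Cr^mh_r\min\{1,r^s\}.$$
So the left side of (\ref{curv}) is bounded by
$$C\frac\theta R\sum_{r<1}r^{1-s}+C\frac\theta R\Lambda(R)+C\theta\sum_{r>R}r^{-2s}\le C\E.$$

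\step2 Put $G(x)=\int(M\circ\rho-u)(x+z)J(z)\,dz\ge0$, and fix $\ep\le\frac14$. For $dM$-almost every $t$ we have $t>t_0$ and $M(\tau)<M(t)$ for all $\tau<t$. For such $t$, any maximizing sequence $x^j$ in (\ref{env}) satisfies $t_j:=\rho(x^j)\to t$. With $e^j=\nabla\rho(x^j)$, write
\begin{align*}
M(t_j)-M(t_j+e^j\cdot z)={}&\big[u(x^j)-u(x^j+z)\big]+\big[M(t_j)-u(x^j)\big]\\
&-(M\circ\rho-u)(x^j+z)\\
&+\big[M(\rho(x^j+z))-M(t_j+e^j\cdot z)\big].
\end{align*}
Insert this in (\ref{red}), noting that $\frac14\le|e^j|^{-2s}\le4$. The second bracket tends to $0$. By (\ref{app}), (\ref{A2}), (\ref{ker}) and (\ref{curv}),
\begin{equation}\label{sub}
L_\ep M(t)\le f(M(t))+4\omega(4\ep)+C\E-c\liminf_jG(x^j).
\end{equation}
Drop the last term, integrate against $dM$, use (\ref{zero}) and let $\ep\to0$. This gives $I\ge-C\E$.

Under the additional assumption, let $G_0$ be the infimum of $G$ on $D\cap\{0\le\rho\le T\}$. For $t\in[0,T]$ we take $x^j$ constant in $D$, and keep the last term of (\ref{sub}). The same integration gives $cG_0(M(T)-M(0))\le I+C\E$. Since $\E>0$, the lemma follows. \qed

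\subsection{Families of test functions}

Lemma \ref{L1} gives a point near which $u$ is very close to $M\circ\rho$. We now show that these points fill a thick set as $\rho$ ranges over an $m$-parameter family.

Let $\rho_a$ be admissible, with the same $R,\theta,C_0,t_0$, for all $a$ in an $m$-dimensional ball of radius $R/C_0$. Let $M_a$ be the envelopes, and put $\nu_a=\nabla\rho_a/|\nabla\rho_a|$. Suppose that there are $T\in(0,C_0]$, a ball $B$ with center $x^0$ and radius at most $C_0R$, a set $D\subset B$ and a unit vector $\nu$ such that, for all $a$ and $\tilde a$:
\begin{itemize}
\item[(S1)] $\int_{M_a(-\infty)}^{M_a(+\infty)}f\le C_0\E$ and $M_a(T)-M_a(0)\ge1/C_0$.
\item[(S2)] For $t\in[0,T]$ the supremum defining $M_a(t)$ is attained in $D$. Also $\rho_a\ge-C_0$ on $D$.
\item[(S3)] $\rho_a>t_0$ and $|\nabla\rho_a-\nu|\le\frac14$ in $B$. Either $\nu=e_n$ or $\theta=1$.
\item[(S4)] If $x,\tilde x\in D$ and $\rho_a(x),\rho_{\tilde a}(\tilde x)\in[0,T]$, then
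$$|a-\tilde a|\le C_0\Big(1+|x-\tilde x|+\frac R\theta|\nu_a(x)-\nu_{\tilde a}(\tilde x)|\Big).$$
\end{itemize}

\begin{lem}\label{spr}
Assume (S1)--(S4). Let $k=\theta R$ and $0<\eta\le1$. Let $\Gamma$ be the set of points $x$ with $\dist(x,D)\le R$ such that, for some $a$,
\begin{equation}\label{Gam}
T\le\rho_a(x)\le T+1+\eta k,\qquad u(x)\ge M_a(\rho_a(x))-\eta\min\{1,k\}.
\end{equation}
There is $A=A(n,s,f,C_0,\eta)$ such that, if $R\ge A$, the projection $\{x':x\in\Gamma\}$ is $A$-thick at $((x^0)',R)$.
\end{lem}

\textbf{Proof.} Write $b_a=M_a\circ\rho_a$. Let $\gamma\le\eta$ be a small constant to be fixed in Step 3, and assume $\gamma R\ge200C_0$. Constants that depend on $\gamma$ carry it as a subscript.

\step1 We choose a scale. Take at least $cR^m$ parameters $a$ at mutual distances at least $1$. For each of them, Lemma \ref{L1} gives $x_a\in D$ with $0\le\rho_a(x_a)\le T$ and $\int(b_a-u)(x_a+z)J(z)\,dz\le C\E$. Hence
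$$\sum_{r\ge1}r^{1-2s}\Big(r^{-m-2}\int_{B_{4r}(x_a)}(b_a-u)\Big)\le C\frac\theta R\Lambda(R).$$
By (\ref{Lam}), the sum of $r^{1-2s}$ over $100C_0\le r\le\gamma R$ is at least $c\Lambda(\gamma R)\ge c\gamma^{1-s}\Lambda(R)$. Averaging in $a$, we find a single $r$ in this range such that
\begin{equation}\label{close}
\int_{B_{4r}(x_a)}(b_a-u)\le C\gamma^{s-1}\frac\theta Rr^{m+2}
\end{equation}
for at least half of the parameters. We discard the others.

For small $\gamma$, the ball $B_{4r}(x_a)$ lies in $\{\rho_a>t_0\}$, and (\ref{A1}) gives
\begin{equation}\label{osc}
|\nabla\rho_a-\nabla\rho_a(x_a)|\le C\theta r/R\le\tfrac1{10}\quad\mbox{in }B_{4r}(x_a).
\end{equation}
Consider the segments of length $r$ parallel to $\nu_a(x_a)$ whose midpoints fill the orthogonal disc of radius $r/64$ about $x_a$. They lie in $B_r(x_a)$. Since $T\le r/100$,
\begin{equation}\label{seg}
\mbox{on each segment, $\rho_a$ has slope in $[\frac13,2]$ and takes all values in $[0,T+\frac r{16}]$.}
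\end{equation}

\step2 We count the contact points. Let $\xi_1,\dots,\xi_N$ be a maximal $r$-separated subset of $\{x_a\}$. Choose $\phi_i\in C_c^\infty(B_{3r}(\xi_i))$ with $\phi_i\ge0$, $\phi_i=1$ on $B_{2r}(\xi_i)$ and $|\nabla\phi_i|\le C/r$. Put $Y_i=-\int u\nabla\phi_i$.

Suppose that $|x_a-\xi_i|<r$. In $B_{4r}(x_a)$, the distributional gradient of $b_a$ is the measure $\nu_a|\nabla b_a|$. By (\ref{seg}) and (S1), $\mu:=\int\phi_i\,d|\nabla b_a|\ge cr^m$. So (\ref{close}) and (\ref{osc}) give
$$|Y_i-\mu\nu_a(x_a)|\le C_\gamma\frac\theta Rr^{m+1}+C\mu\frac{\theta r}R\le C_\gamma\,\mu\frac{\theta r}R.$$
The vector $Y_i$ does not depend on $a$. Hence the unit vectors $\nu_a(x_a)$ with $|x_a-\xi_i|<r$ lie within $C_\gamma\theta r/R$ of each other. By (S4), the corresponding parameters lie in a set of diameter $C_\gamma r$. It follows that
\begin{equation}\label{many}
N\ge c_\gamma(R/r)^m.
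\end{equation}

By (S2), $\rho_{\tilde a}(x_a)-\rho_{\tilde a}(x_{\tilde a})\ge-2C_0$ for all $a,\tilde a$. With (S3), this gives, for $i\neq j$,
$$|\nu\cdot(\xi_i-\xi_j)|\le2C_0+\tfrac14|\xi_i-\xi_j|\le\tfrac12|\xi_i-\xi_j|.$$
Thus the projections of the $\xi_i$ on $\nu^\perp$ are $r/2$-separated, and a ball of radius $\ell\ge r$ contains at most $C(\ell/r)^m$ of the $\xi_i$. For $\ell\le R$, the part of $B$ above $B'_{2\ell}(x')$ is covered by $CR/\ell$ such balls. Therefore
\begin{equation}\label{few}
\#\{i:\xi_i'\in B'_{2\ell}(x')\}\le C(R/\ell)(\ell/r)^m\qquad(r\le\ell\le R).
\end{equation}

\step3 We construct the measure. Let $\xi_i=x_a$ and $h=\min\{1+\eta k,r/16\}$. By (\ref{seg}), the set
$$\Pi_i=B_r(\xi_i)\cap\{T\le\rho_a\le T+h\}$$
has volume at least $chr^m$. By (\ref{close}) and $r\le\gamma R$,
$$\int_{\Pi_i}(b_a-u)\le C\gamma^s\theta r^{m+1}\le C\gamma^s\min\{r,k\}r^m\le C\gamma^s\eta^{-1}\min\{1,k\}\,hr^m.$$
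Fix $\gamma$ so small that, by Chebyshev's inequality, (\ref{Gam}) holds on at least half of $\Pi_i$. Let $F_i\subset B'_r(\xi_i')$ be the projection of that part of $\Pi_i$.

If $\nu=e_n$, the vertical sections of $\Pi_i$ have length at most $2h$. If $\theta=1$, then $h=r/16$ and they have length at most $32h$. In both cases $|F_i|\ge cr^m$. Define
$$\sigma=\frac1N\sum_i\frac{\mathbf 1_{F_i}}{|F_i|}\,dx'.$$
For $r\le\ell\le R$, (\ref{many}) and (\ref{few}) give $\sigma(B'_\ell(x'))\le C_\gamma(\ell/R)^{m-1}$. For $\ell<r$ they give the stronger bound $C_\gamma(\ell/r)^m(r/R)^{m-1}$. For $\ell>R$ there is nothing to prove. \qed

\section{The weak Harnack principle and general nonlinearities}

\subsection{The proof of Theorem \ref{T1}}

\textbf{Proof of (i).} Passing to $\check u$, we may assume that $u\le g(x_n)$ and $w(x')=g(0)-u(x',0)$. Fix $0<k<\frac1{10}$. By Lemma \ref{sc}, if $\beta_0$ is small depending on $k$, then $u(y,t)\ge g(t-k)$ for $|t|\le5$. For $|a-y|\le R$ put
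\begin{equation}\label{psi}
\psi_a(x')=k\sqrt{1+|x'-a|^2/R^2}.
\end{equation}
We apply Lemma \ref{spr} to $\rho_a=x_n+\psi_a(x')$, with
$$\theta=k/R,\quad t_0=-\infty,\quad T=1,\quad\nu=e_n,\quad D=\overline{B'_{4R}(y)}\times[-1,1],\quad B=B_{5R}((y,0)).$$

Conditions (\ref{A1}) and (S3) are clear. Condition (\ref{A2}) holds because $0\le|\nabla\rho_a|^2-1\le\theta^2\le\E$. We have $M_a\le g$, and
$$M_a(t)\ge u(y,t-2k)\ge g(t-3k)\qquad(0\le t\le3).$$
Thus $M_a(-\infty)=-1$ and $M_a(1)-M_a(0)\ge g(\frac12)-g(0)$. With Lemma \ref{lay}, this gives (S1).

Let $t\in[0,1]$. A point with $\rho_a(x)\le t$ and $u(x)\ge g(t-3k)$ satisfies $t-3k\le x_n\le t$ and $\psi_a(x')\le3k$, so it lies in $D$. This gives (S2). Finally, $\nabla\psi_a=\theta\,\Xi((x'-a)/R)$, where $\Xi(\xi)=\xi/\sqrt{1+|\xi|^2}$ is bi-Lipschitz on bounded sets. This gives (S4).

The constant $C_0$ is independent of $k$. So is the constant $A_0$ given by Lemma \ref{spr} with $\eta=1$. Every $x\in\Gamma$ satisfies
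$$u(x)\ge g(\rho_a(x)-3k)-k\ge g(x_n)-Ck^s.$$
By Lemma \ref{sc} and $|x_n|\le3$, we get $w(x')\le\beta$ if $k$ was chosen small enough. \qed

\textbf{Proof of (ii).} Here constants may depend on $A$. Let $Q\supset B'_{AR}(y)$ be a cube whose side is a power of $2$ comparable to $R$.

\step1 We derive an inequality for the level sets. Put
$$\tilde u(x)=\min\Big\{g(x_n+1),\ \inf_{h\ge0}u(x+he_n)\Big\}.$$
This function is continuous and nondecreasing in $x_n$. It lies between $g(x_n)$ and $g(x_n+1)$ and satisfies (\ref{inf}). For $p=(x',t)$ define
$$V(p)=t-\min\{\xi:\tilde u(x',\xi)\ge g(t)\}\in[0,1].$$
Then $\tilde u(x',t-V(p))=g(t)$ and
$$\tilde u(x',\xi)=-1+\int\mathbf 1_{\{\xi\ge t-V(x',t)\}}\,dg(t).$$
Write $q=(\bar x',\bar t)$ and $d\mu(q)=d\bar x'\,dg(\bar t)$. By Fubini's theorem, (\ref{app}) and (\ref{inf}),
\begin{equation}\label{lin}
\int a(p,q)\big(V(p)-V(q)\big)d\mu(q)=L_\ep\tilde u(x',t-V(p))-L_\ep g(t)\ge-2\omega(\ep),
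\end{equation}
where
$$a(p,q)=\int_0^1K_\ep\big(q-p+\lambda(V(p)-V(q))e_n\big)d\lambda=a(q,p).$$

Put $d=|x'-\bar x'|$. The kernel $a$ is an average of $K_\ep$ over a vertical segment with endpoint $q-p$. Either this segment stays at distance at least $|t-\bar t|/2$ from $\{z_n=0\}$, or its length is at least $|t-\bar t|/2$. Together with $a\le Cd^{-n-2s}$, this gives
$$a(p,q)\le\frac{Cd^{-m-2s}}{d+|t-\bar t|}.$$
Since $g$ is bounded, increasing and $C^{0,s}$, a dyadic decomposition in $|t-\bar t|$ yields
\begin{equation}\label{aup}
\int a(p,q)\,dg(\bar t)\le Cd^{-n-2s}\min\{1,d^s\}.
\end{equation}
On the other hand, $a(p,q)\ge c(1+d)^{-n-2s}$ for $t,\bar t\in[0,1]$.

\step2 We prove a logarithmic estimate. Let $U=V+\beta_1$, where $\beta_1\in(0,1)$ will be chosen at the end. Let $\chi(x')\in[0,1]$ equal $1$ on $Q$, vanish outside $2Q$, and satisfy $|\nabla\chi|\le C/R$. Multiply (\ref{lin}) by $\chi^2/U(p)$, integrate against $d\mu(p)$ and symmetrize. All integrals converge absolutely by (\ref{ker}). We use the identity
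$$(U_p-U_q)\Big(\frac{\chi_p^2}{U_p}-\frac{\chi_q^2}{U_q}\Big)=(\chi_p-\chi_q)^2-\Big(\chi_p\sqrt{U_q/U_p}-\chi_q\sqrt{U_p/U_q}\Big)^2,$$
in which subscripts denote evaluation. The last square is at least $\log^2(U_p/U_q)$ when $\chi_p=\chi_q=1$. By (\ref{aup}),
$$\iint a\,(\chi_p-\chi_q)^2d\mu\,d\mu\le CR^{m-2}\Lambda(R).$$
Let $v(x')$ be the $dg$-average of $\log U(x',\cdot)$ over $[0,1]$. Using Jensen's inequality and letting $\ep\to0$, we find
\begin{equation}\label{log}
\iint_{Q\times Q}\frac{|v(x')-v(\bar x')|^2}{(1+|x'-\bar x'|)^{n+2s}}\,dx'd\bar x'\le CR^{m-2}\Lambda(R),
\end{equation}
with $C$ independent of $\beta_1$.

\step3 We average over a thick set. For $\ell=1,2,4,\dots$, divide $Q$ into cubes $P$ of side $\ell$. Let $v_P$ be the mean of $v$ on $P$, and let $v_\ell$ be the function equal to $v_P$ on each $P$. Put
$$H(\ell)=\ell^{m-2}\sum|v_P-v_{P'}|^2,$$
summed over the pairs that share a face.

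Let $r\le\ell$. Each difference $v_P-v_{P'}$ at scale $\ell$ is the average of $(\ell/r)^m$ telescoping sums of $\ell/r$ differences at scale $r$. Each difference at scale $r$ occurs in at most $\ell/r$ of all these sums. So the Cauchy--Schwarz inequality gives $H(\ell)\le H(r)$. By (\ref{log}),
$$\Lambda(\ell)H(\ell)\le\sum_{1\le r\le\ell}r^{1-2s}H(r)\le CR^{m-2}\Lambda(R).$$
If $\sigma$ is a measure as in the definition of thickness, then (\ref{Lam}) gives
$$\int|v_\ell-v_{2\ell}|^2d\sigma\le C(\ell/R)^{m-1}\ell^{2-m}H(\ell)\le C(\ell/R)^s.$$
Summing the square roots over $\ell$, we get
\begin{equation}\label{mean}
\Big|\int v_1\,d\sigma-v_Q\Big|\le C.
\end{equation}

By Lemma \ref{sc}, there is $\tau_1>0$, depending on $\tau$ but not on $\beta_1$, such that $w(x')\ge\tau$ implies $V\ge\tau_1$ on $B'_n(x')\times[0,1]$. The same lemma gives $\beta$, depending on $\beta_1$, such that $w(x')\le\beta$ implies $V\le\beta_1$ on that set. Hence $v_1\ge\log\tau_1$ on $Q\cap\{w\ge\tau\}$, and $v_1\le\log2\beta_1$ on $Q\cap\{w\le\beta\}$. If both sets were $A$-thick, (\ref{mean}) would give $\log(\tau_1/2\beta_1)\le2C$. This fails for small $\beta_1$. \qed

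\subsection{The proof of Theorem \ref{T2}}

Lemma \ref{low} gives $\int_{-1}^1f\le0$. Applied to $\check u$, it gives the opposite inequality. So we are in the equality case for both functions. There are therefore layers $g$ and $h$ with
$$g(x_n)\le u(x)\le h(x_n),\qquad\inf_{x'}u(x',0)=g(0),\qquad\sup_{x'}u(x',0)=h(0).$$

Suppose that $2\tau:=h(0)-g(0)>0$. Apply Theorem \ref{T1}(i) to $u$ and to $\check u$. We obtain a constant $A$ such that, for every $\beta>0$ and all large $R$, the sets
$$\{w\le\beta\}\qquad\mbox{and}\qquad\{h(0)-u(\cdot,0)\le\tau\}=\{w\ge\tau\}$$
are both $A$-thick at $(0,R)$. This contradicts Theorem \ref{T1}(ii).

Hence $g(0)=h(0)$, and Lemma \ref{sc} gives $u=g(x_n)$. Uniqueness was shown in Lemma \ref{lay}. \qed

\section{The symmetry of solutions with one uniform limit}

This section contains the proofs of Theorem \ref{T3} and Corollary \ref{C1}. We may assume that $\delta\le\frac12$. Put
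$$c_*=-1+\delta,\qquad S=\{u\ge c_*\}.$$

\emph{Outline of the proof.} We show that $x_n$ is bounded below on $S$, which reduces the problem to Theorem \ref{T2}. First we place a layer under $u$ and prove that $u$ is monotone. Theorem \ref{T1} then says that the low part of $S$ does not have a thick projection. On the other hand, by Lemma \ref{spr}, this projection is thick whenever a slowly curving surface touches $S$ from below at a great depth. We use spheres to show that the depth of $S$ grows sublinearly, and then hyperboloids to show that it is bounded.

\step1 We show that $u$ lies above a layer.

The constant $-1$ is a solution and $\inf u=-1$. By Lemma \ref{sc}, for every $R$ there is a ball $B_R(a)$ on which $u\le-1+1/R$. The function $\rho=|x-a|-R$ is admissible with $\theta=1$ and $t_0=-R/2$. Lemma \ref{L1} gives $W(M(-\infty))\ge-C\Lambda(R)/R$. Letting $R\to\infty$, we get $W(-1)\ge0$.

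Lemmas \ref{low} and \ref{lay} now provide a layer $g$ such that
$$u\ge g(x_n),\qquad\inf w=0,\qquad W(-1)=0,\qquad W>0\mbox{ in }(-1,1),$$
with $w$ as in Theorem \ref{T1}. The constant $1$ is a limit of translates of $u$, so $f(1)=0$. By (\ref{mono}),
\begin{equation}\label{sign}
f\le0\mbox{ on }[-1,c_*],\qquad f\ge0\mbox{ on }[1-\delta,1].
\end{equation}

\step2 We show that $u$ is nondecreasing in $x_n$.

This is the only step that uses the Lipschitz continuity of $f$. Iterating the Schauder estimate \cite[Proposition 2.8]{Si}, which gains $2s$ derivatives, we see that all solutions are of class $C^\alpha$ for some $\alpha>2s$. So (\ref{eq}) holds pointwise.

Let $\Sigma_\lambda=\{x_n>\lambda\}$, $x^\lambda=(x',2\lambda-x_n)$, and
$$A_\lambda=\sup_{\Sigma_\lambda}\big(u(x^\lambda)-u(x)\big)\ge0.$$
This is continuous in $\lambda$. Suppose that $A_\lambda>0$. Along a maximizing sequence, $x_n-\lambda$ stays bounded and away from $0$. So there is a limit $v\ge g(x_n)$ of horizontal translates of $u$ such that $Z(x)=v(x^\lambda)-v(x)$ attains its maximum $A_\lambda$ over $\Sigma_\lambda$ at some $\bar x=(0,\lambda+h)$ with $h>0$. As $Z$ is antisymmetric,
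\begin{equation}\label{mp}
\begin{split}
f(v(\bar x)+A_\lambda)&-f(v(\bar x))\\
&=\int_{\Sigma_\lambda}\big(K(\bar x-x)-K(\bar x-x^\lambda)\big)\big(A_\lambda-Z(x)\big)dx+cA_\lambda h^{-2s}.
\end{split}
\end{equation}
The integrand is nonnegative. By (\ref{mono}) we must have $v(\bar x)<1-\delta$, so $\lambda+h<g^{-1}(1-\delta)$. Since $f$ is Lipschitz, we also have $h\ge c$.

Suppose that some $A_\lambda$ is positive. Then $\lambda_0=\sup\{\lambda:A_\lambda>0\}$ is finite and $A_{\lambda_0}=0$. Take $\lambda_j\to\lambda_0$ with $A_{\lambda_j}>0$, and pass to a limit of the corresponding $v_j$ and $h_j$. By (\ref{mp}) and Fatou's lemma, the limit solution $v\ge g(x_n)$ is symmetric about $\{x_n=\lambda_0\}$. Hence
$$-1<g(\lambda_0)\le\inf v\le1-\delta.$$
But Lemma \ref{low} gives $W(\inf v)\le0$, a contradiction. So $A_\lambda=0$ for all $\lambda$, and $u$ is monotone.

\step3 We collect four facts.
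\smallskip

(a) Fix $N_0>0$ with $g(-N_0)<c_*$, and let
$$F=\{x':x\in S,\ x_n\le-N_0\}.$$
By monotonicity, $u(x',-N_0)\ge c_*$ on $F$. Lemma \ref{sc} gives $F\subset\{w\ge\tau\}$ for some $\tau>0$. So, by Theorem \ref{T1}, for each $A$ there is $\beta_0(A)>0$ such that
\begin{equation}\label{thin}
F\mbox{ is not $A$-thick at $(y,R)$ if }w(y)\le\beta_0(A)\mbox{ and }R\ge A_0.
\end{equation}

(b) \emph{If a solution $v$ satisfies $v\le c_*$ in $B_r(z)$, then $W(v(z))\le Cr^{-2s}$.}

Take $\chi\in C_c^\infty(B_1)$ with $0\le\chi\le\chi(0)=1$. The function $v+2\chi((\cdot-z)/r)$ attains its global maximum at some $\bar x\in\overline{B_r(z)}$, and $v(z)\le v(\bar x)\le c_*$. By (\ref{app}), $f(v(\bar x))\ge-Cr^{-2s}$. By (\ref{mono}), $f$ satisfies the same bound on $[-1,v(z)]$. Integrating gives the claim.
\smallskip

(c) \emph{There is $N$ such that, if $u\le c_*$ in a ball of radius $N$ and $u(x)=c_*$ at a point $x$ of its boundary, then $\sup_{B_N(x)}u>1-\delta$.}

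Otherwise, rigid motions and compactness yield a solution $v\le1-\delta$ with $v(0)=c_*$ and $v\le c_*$ in $\{x_n<0\}$. By (b), $v$ satisfies (\ref{bot}). Lemma \ref{low}, applied to $\check v$, gives $W(\sup v)=-\int_{-1}^{\sup v}f\le0$. This is impossible.
\smallskip

(d) Set $T=2N$ and $\eta=\frac18$. Let $\rho$ satisfy the conditions of admissibility, except possibly (\ref{A2}). Suppose that $\rho$ attains its minimum on $S$ and that this minimum is $0$.

For large $R$, (\ref{A1}) shows that $\{\rho<0\}$ contains a ball of radius $N$ with the minimum point on its boundary. By (b) and (c),
\begin{equation}\label{core}
M(0)=c_*,\qquad M(T)\ge1-\delta,\qquad W(M(-\infty))\le C|t_0|^{-2s},
\end{equation}
where the last bound is $0$ if $t_0=-\infty$. By (\ref{Lam}), condition (S1) follows if $\theta=1$ or $t_0=-\infty$. For a family $\rho_a$ of such functions, (S2) holds with
$$D=\bigcup_a\big(S\cap\{\rho_a\le T\}\big),$$
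provided that this set is bounded. Finally, (\ref{Gam}) and (\ref{core}) give $\Gamma\subset S$.

\step4 We show that for every $\ep>0$ there is $C_\ep$ with
\begin{equation}\label{flat}
-x_n\le C_\ep+\ep|x'|\quad\mbox{on }S.
\end{equation}

Fix $0<\alpha<\frac12$. Let $\mathcal B_d$ be the closed ball with center $(y,-d)$ and radius $(1-\alpha)d$. We choose first $d_0$ large, and then $y$ with $w(y)$ small. By Lemma \ref{sc}, $\mathcal B_{d_0}$ then misses $S$. We claim that $\mathcal B_d$ misses $S$ for all $d\ge d_0$.

If not, let $d$ be the first value for which $\mathcal B_d$ meets $S$. The contact occurs at a boundary point $x^0$, with outer normal $\nu$ and $x^0_n\le-\alpha d$. Put $R=\alpha d/4$, $a^0=x^0-R\nu$ and $c_1=10^{-4}$. For $a\in a^0+\nu^\perp$ with $|a-a^0|\le c_1R$, let
$$\rho_a(x)=|x-a|-\dist(a,S).$$
Since $|\dist(a,S)-R|\le c_1R$, these functions are admissible with $\theta=1$ and $t_0=-R/2$.

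Let $x^0+z\in D$, and assume $T\le c_1R$. This point lies in $\overline{B_{(1+3c_1)R}(a^0)}$ and outside $B_{2R}(x^0-2R\nu)$. Thus
$$|z|^2+2R\nu\cdot z\le7c_1R^2,\qquad|z|^2+4R\nu\cdot z\ge0,$$
and so $|z|^2\le14c_1R^2$. Hence $D\subset B:=B_{R/20}(x^0)$, and (S3) holds. Condition (S4) follows from the formula
$$a=x-\frac{(x-a^0)\cdot\nu}{\nu_a(x)\cdot\nu}\,\nu_a(x).$$

By Step 3(d), Lemma \ref{spr} applies with a constant $A$ independent of $\alpha$, $d$ and $y$. The set $\Gamma$ lies in $S\cap B_{2R}(x^0)$, where $x_n\le-\alpha d/2\le-N_0$. So $F$ is $(A+4/\alpha)$-thick at $(y,R)$. This contradicts (\ref{thin}) if $d_0$ is large and $w(y)\le\beta_0(A+4/\alpha)$. The claim is proved.

Put $\varrho=|x-(y,0)|$. If $\varrho\ge d_0$ and $-x_n\ge\sqrt{2\alpha}\,\varrho$, then $x\in\mathcal B_d$ for $d=\varrho^2/|x_n|$, and so $x\notin S$. As $\alpha$ is arbitrary, (\ref{flat}) follows.

\step5 We show that $x_n$ is bounded below on $S$.

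Suppose that it is not. For large $R_0$, put
$$\theta=\max_{x\in S}\frac{-x_n}{R_0+|x'|}.$$
By (\ref{flat}), the maximum is attained at some $x^0=(y,-k)$, and $\theta\to0$ as $R_0\to\infty$. Our assumption gives $\theta R_0\to\infty$. With $R=R_0+|y|$ we have $k=\theta R\to\infty$ and
\begin{equation}\label{cone}
-x_n\le k+\theta|x'-y|\quad\mbox{on }S.
\end{equation}

For $|a-y|\le R/4$, define $\psi_a$ by (\ref{psi}). By (\ref{cone}),
$$x_n+2\psi_a(x')\ge\theta|x'-y|-\tfrac32k\quad\mbox{on }S.$$
So $\mu_a=\min_S(x_n+2\psi_a)$ is attained. Testing with $x^0$ gives $\mu_a\le\frac{17}{16}k$. Let $h=x_n+2\psi_a-\mu_a$. For small $\theta$, these bounds give
\begin{equation}\label{loc}
\{h\le k/2\}\subset\{x_n\le-k/4\},\qquad S\cap\{h\le k/2\}\subset B:=B_{5R}(x^0).
\end{equation}

We modify $h$ so that the error in (\ref{A2}) has a favorable sign away from $\{h=0\}$. With $q=|\nabla h|$ and $\zeta=h/\sqrt{R^2+h^2}$, put
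$$\rho_a=h+R\sin(h/R)\,(q^{-1}-1)+\theta\big(\sqrt{R^2+h^2}-R\big).$$
We have $|q-1|+R|\nabla q|+R^2|D^2q|\le C\theta^2$. Differentiating, we find
$$|\rho_a-h|\le C\theta|h|,\qquad|\nabla\rho_a-e_n|\le C\theta,\qquad|D^2\rho_a|\le C\theta/R,$$
and
\begin{equation}\label{grad}
\nabla\rho_a=(1+\theta\zeta)\frac{\nabla h}{q}+O(\theta^2|\zeta|).
\end{equation}
For small $\theta$, therefore, $\min_S\rho_a=0$, and (\ref{A1}) and (S3) hold with $t_0=-\infty$ and $\nu=e_n$. Step 3(d) and (\ref{loc}) give (S1) and (S2).

By (\ref{grad}), $|\nabla\rho_a|-1$ has the sign of $\rho_a$. In view of (\ref{sign}) and (\ref{core}), the left side of (\ref{A2}) is nonpositive where $\rho_a<0$ or $\rho_a>T$. Where $0\le\rho_a\le T$, we have $|\zeta|\le C/R$, so it is at most $C\theta/R\le C\E$. Thus $\rho_a$ is admissible. In the same region $\nu_a=\nabla h/q+O(\theta^2/R)$, and (S4) follows as in the proof of Theorem \ref{T1}(i).

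Lemma \ref{spr} now applies with a constant $A$ independent of $R_0$. On $\Gamma$ we have $\rho_a\le T+1+k/8$ for some $a$. Hence $h\le k/2$, and $x_n\le-N_0$ by (\ref{loc}). So $F$ is $A$-thick at $(y,R)$.

Fix $y^*$ with $w(y^*)\le\beta_0(A+2)$. For large $R_0$ we have $|y-y^*|\le2R$, so $F$ is $(A+2)$-thick at $(y^*,R)$. This contradicts (\ref{thin}).
\medskip

By Step 5, $u<c_*$ in a lower half-space. Step 3(b) then gives (\ref{bot}), and Theorem \ref{T3} follows from Theorem \ref{T2}. \qed

\textbf{Proof of Corollary \ref{C1}.} Replacing $u$ by $-u$ if necessary, we have $u\ge c>0$ in $\{x_n>0\}$. Let $v$ be a limit of translates $u(y^j+\cdot)$ with $y^j_n\to+\infty$. Then $v\ge c$. The constant $\inf v$ is the infimum of the translates of $v$, so (\ref{inf}) gives $f(\inf v)\le0$. Hence $v\equiv1$, which proves (\ref{top}).

Here $W(b)=(1-b^2)^2/4$, so Lemma \ref{low} forces $\inf u=-1$. Theorem \ref{T3} applies. \qed

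\end{document}
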